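# A short proof of the Felli–Schneider non-degeneracy and existence theorems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Felli and Schneider determined when the radial solutions of the Caffarelli–Kohn–Nirenberg equation are non-degenerate, and deduced that the equation stays solvable under small perturbations. We give short proofs of both theorems in the full parameter range. The kernel of the linearization is found by applying one first-order operator and completing a square, with no separation of variables and no one-dimensional spectral theory. Existence follows by adding one square to the energy and applying Rolle's theorem.

## 1. Introduction

Let $N\ge3$ and $a\le b<a+1$, and assume

$$d:=\frac{N-2-2a}{2}>0,\qquad \Lambda:=d^2-\lambda>0 .$$

Put $p=N/(b+d)$, so that $2<p\le 2N/(N-2)$. Let $D^{1,2}_a$ be the completion of $C_c^\infty(\mathbb R^N)$ in the norm $(\int|x|^{-2a}|\nabla u|^2)^{1/2}$. For $k\in L^\infty(\mathbb R^N)$ consider

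$$-\operatorname{div}(|x|^{-2a}\nabla u)-\frac{\lambda u}{|x|^{2(1+a)}}=(1+\varepsilon k)\frac{u^{p-1}}{|x|^{bp}},\qquad u\in D^{1,2}_a,\quad u>0\ \text{ in }\mathbb R^N\setminus\{0\}. \tag{$P_\varepsilon$}$$

The radial solutions of $(P_0)$ form a curve $Z$, consisting of the dilates of one function. The curve is *non-degenerate* if, at each of its points, the kernel of the linearized equation in $D^{1,2}_a$ is the tangent line to $Z$. Set

$$h_j(a,\lambda)=\frac N2\Big(1+\frac{j(N+j-2)}{\Lambda}\Big)^{-1/2}-d .$$

The main results of [FS] are its Theorems 1.1 and 1.3.

**Theorem 1.** *$Z$ is non-degenerate if and only if $b\ne h_j(a,\lambda)$ for every integer $j\geq1$.*

**Theorem 2.** *Suppose that $b\ne h_j(a,\lambda)$ for all $j\ge1$. Let $k\in L^\infty(\mathbb R^N)$ satisfy $k(x)\to0$ as $x\to0$ and as $|x|\to\infty$. Then $(P_\varepsilon)$ has a solution for all sufficiently small $|\varepsilon|$, at distance $O(|\varepsilon|)$ from $Z$.*

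All references to [FS] are to the arXiv version of March 2002. That version prints $j(N+j-1)$ in the definition of $h_j$. This is a misprint: its proof uses $j(N+j-2)$, and the translation-invariant case $a=b=\lambda=0$ must be degenerate. It also assumes that $k$ is continuous, which we do not need.

### Previous proofs

For Theorem 1, [FS] expands a kernel element in spherical harmonics. It then quotes the whole discrete spectrum of the Pöschl–Teller operator and compares two sequences of eigenvalues. Later treatments include [DGG, R, BCG] for Hardy–Sobolev equations and [FP] for the curve $b=h_1$.

Every proof I know works one harmonic at a time. The shortest replaces the quoted spectrum by two explicit eigenfunctions, namely $\varphi^{p/2}$ and $\varphi'$ below (they are recorded in [FP, §1.3]). It then needs Sturm's oscillation theorem on the line to exclude other nonpositive eigenvalues.

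The only proof of Theorem 2 that I know is the Ambrosetti–Badiale reduction [AB] carried out in [FS, §§3–4]; see also [AFP]. It solves a constrained equation together with a Lagrange multiplier. A second invariant-ball argument shows that the correction vanishes at both ends of $Z$. Further lemmas show that the resulting manifold is a natural constraint and expand the energy on it.

### What is new

The theorems are Felli and Schneider's. The contribution here is two simplifications of the proofs.

1. A Darboux operator is applied to the linearized *partial* differential equation. It sends every kernel element to a multiple of the radial solution, and this gives the whole kernel at once. No harmonic expansion, special function, oscillation theorem or eigenvalue count is needed.

2. The constraint and multiplier are replaced by a square added to the energy. One contraction then gives all the estimates, and the natural-constraint lemma becomes the one-line identity (8).

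The underlying devices are classical. For the one-dimensional Darboux factorization around a soliton, see [CGNT, §3]. Making an operator invertible by a finite-rank correction goes back to E. Schmidt (see [VT]), and the added square is what physicists call a gauge-fixing term. The last step, that a function with equal limits at both ends has a critical point, is as in [FS].

The proofs of Theorems 1 and 2 occupy §§2–4. Besides calculus and ODE uniqueness, they use only these textbook facts:

- the Sobolev and Rellich theorems, $H^2$ regularity and the strong maximum principle;
- the Fredholm alternative and the contraction and implicit function theorems;
- the eigenvalues of $-\Delta$ on $S^{N-1}$ are $j(N+j-2)$, $j\ge0$.

Section 5 treats the two remaining statements of [FS] and is not needed for the main theorems. It shows that [FS, Theorem 1.4] needs an extra hypothesis, and proves a corrected version.

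## 2. The equation on the cylinder

Let $S=S^{N-1}$ and $\mathcal C=\mathbb R\times S$, with Laplacian $\Delta=\partial_t^2+\Delta_S$. As in [CW], write $u(x)=|x|^{-d}v(t,\theta)$ with $x=e^t\theta$. For $u\in C_c^\infty(\mathbb R^N\setminus\{0\})$,

$$\int\frac{|\nabla u|^2}{|x|^{2a}}=\int_{\mathcal C}|\nabla v|^2+d^2v^2,\qquad \int\frac{u^2}{|x|^{2(1+a)}}=\int_{\mathcal C}v^2,\qquad \int\frac{|u|^p}{|x|^{bp}}=\int_{\mathcal C}|v|^p .$$

Such $u$ are dense in $D_a^{1,2}$, since cutting off a test function at radius $\rho$ costs energy $O(\rho^{2d})$. So $D^{1,2}_a$ becomes $H=H^1(\mathcal C)\subset L^p(\mathcal C)$, which we equip with

$$\langle v,w\rangle=\int\nabla v\cdot\nabla w+\Lambda vw .$$

Writing $k$ for $k(e^t\theta)$, the solutions of $(P_\varepsilon)$ are the positive critical points of the $C^2$ functional

$$E_\varepsilon=E_0-\varepsilon G,\qquad E_0(v)=\frac12\|v\|^2-\frac1p\int v_+^p,\qquad G(v)=\frac1p\int k\,v_+^p .$$

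We regard first derivatives as elements of $H$ and second derivatives as operators on $H$.

With $\gamma=\frac{p-2}{2}\sqrt\Lambda$, define

$$V(t)=\frac{p\Lambda}{2\cosh^2\gamma t},\qquad \varphi=V^{1/(p-2)},\qquad q=-\frac{\varphi'}{\varphi}=\sqrt\Lambda\,\tanh\gamma t .$$

Then

$$q^2=\Lambda-\tfrac2pV,\qquad q'=\big(1-\tfrac2p\big)V,\qquad\text{and so}\qquad \frac{\varphi''}{\varphi}=q^2-q'=\Lambda-V. \tag{1}$$

Thus $\varphi$ solves the radial equation $-v''+\Lambda v=v^{p-1}$. Any nonzero, nonnegative solution in $H^1(\mathbb R)$ satisfies $v'^2=\Lambda v^2-\frac2pv^p$, so its maximum is $\varphi(0)$. By ODE uniqueness it is a translate $\varphi_s=\varphi(\cdot-s)$. Hence $Z=\{\varphi_s:s\in\mathbb R\}$.

## 3. Proof of Theorem 1

By translation invariance it suffices to work at $\varphi$. There the linearized operator is $L=-\Delta+\Lambda-(p-1)V$, and $L\varphi'=0$. Put $\kappa=(\frac{p^2}{4}-1)\Lambda>0$. We show that its kernel in $H$ is

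$$\ker L=\mathbb R\varphi'\ \oplus\ \{\varphi^{p/2}\,Y(\theta):\ -\Delta_SY=\kappa Y\}. \tag{2}$$

Let $D=\partial_t+\frac p2q$ and $D^*=-\partial_t+\frac p2q$. The products $D^*D$ and $DD^*$ equal $-\partial_t^2+\frac{p^2}4q^2\mp\frac p2q'$, respectively. By (1),

$$L=D^*D-\Delta_S-\kappa,\qquad -\Delta+\Lambda-V=DD^*-\Delta_S-\kappa. \tag{3}$$

Since $D$ commutes with $\Delta_S$, it follows that $DL=(-\Delta+\Lambda-V)D$.

Let $v\in H$ satisfy $Lv=0$. Then $\Delta v\in L^2$, so $v\in H^2(\mathcal C)$. Therefore $w=Dv$ lies in $H$ and solves $(-\Delta+\Lambda-V)w=0$. Test this equation with $w$, use $\Lambda-V=q^2-q'$, and integrate the term $-q'w^2$ by parts:

$$0=\int|\nabla w|^2+(q^2-q')w^2=\int(\partial_tw+qw)^2+|\nabla_\theta w|^2 .$$

So $Dv$ is a constant multiple of $\varphi$. By (1) again,

$$D\varphi'=\big(\Lambda-V-\tfrac p2q^2\big)\varphi=\big(1-\tfrac p2\big)\Lambda\varphi$$

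is a nonzero multiple of $\varphi$. After subtracting a multiple of $\varphi'$ from $v$, we thus have $Dv=0$, that is, $v=\varphi^{p/2}Y(\theta)$. For functions of this form, (3) gives

$$L(\varphi^{p/2}Y)=\varphi^{p/2}(-\Delta_S-\kappa)Y. \tag{4}$$

This proves (2).

Hence $Z$ is degenerate exactly when $\kappa=j(N+j-2)$ for some $j\ge1$. Since

$$b=\frac Np-d=\frac N2\Big(1+\frac\kappa\Lambda\Big)^{-1/2}-d,$$

this is the condition $b=h_j(a,\lambda)$. ∎

## 4. Proof of Theorem 2

Dots denote derivatives in $s$. The curve $s\mapsto\varphi_s$ is smooth in $H$, and the norms of $\varphi_s,\dot\varphi_s,\ddot\varphi_s$ do not depend on $s$. Differentiating $\|\varphi_s\|^2$ twice gives

$$\langle\varphi_s,\dot\varphi_s\rangle=0,\qquad \langle\varphi_s,\ddot\varphi_s\rangle=-\|\dot\varphi_0\|^2. \tag{5}$$

On the whole space $H$, define

$$J_s(v)=E_\varepsilon(v)+\tfrac12\langle v,\dot\varphi_s\rangle^2 .$$

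We find a critical point of $J_s$ for every $s$, and then choose $s$ so that the added square vanishes. Steps 1 and 2 use only that $k$ is bounded.

**Step 1: $J_s$ has a critical point $v_s$ near $\varphi_s$.** Let

$$A_s=E_0''(\varphi_s)+\langle\,\cdot\,,\dot\varphi_s\rangle\dot\varphi_s .$$

Since $V(\pm\infty)=0$, Rellich's theorem shows that multiplication by $V$ is compact from $H$ to $L^2$. So $A_s$ is the identity plus a compact operator.

If $A_sv=0$, pairing with $\dot\varphi_s\in\ker E_0''(\varphi_s)$ gives $\langle v,\dot\varphi_s\rangle=0$. Then $E_0''(\varphi_s)v=0$, and $v=0$ by Theorem 1. Thus $A_s$ is invertible. By translation invariance, $M=\|A_s^{-1}\|$ does not depend on $s$.

Choose $r>0$ so small that $r\|\ddot\varphi_0\|<\|\dot\varphi_0\|^2$ and

$$\|E_0''(v)-E_0''(\varphi_s)\|\le\frac1{4M}\quad\text{on }B_s=\{v:\|v-\varphi_s\|\le r\}.$$

Again one $r$ serves for all $s$. By Hölder's inequality, $G'$ and $G''$ are bounded on bounded sets. So there is $\varepsilon_0>0$, with $\varepsilon_0\|k\|_\infty\le1$, such that for $|\varepsilon|\le\varepsilon_0$ and all $s$,

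$$\|J_s''-A_s\|\le\frac1{2M}\ \text{ on }B_s,\qquad \delta_s:=\|J_s'(\varphi_s)\|=|\varepsilon|\,\|G'(\varphi_s)\|\le\frac r{4M}.$$

The map $v\mapsto v-A_s^{-1}J_s'(v)$ is then $\frac12$-Lipschitz on $B_s$ and moves the centre by at most $M\delta_s\le r/4$. It is therefore a contraction of $B_s$. Its fixed point $v_s$ is the only critical point of $J_s$ in $B_s$, and

$$\|v_s-\varphi_s\|\le2M\delta_s\le r/2 . \tag{6}$$

The operator $J_s''(v_s)$ is invertible, being within $1/(2M)$ of $A_s$. By the implicit function theorem and uniqueness, $s\mapsto v_s$ is $C^1$.

Put $\Phi(s)=J_s(v_s)$. Taylor's formula at $\varphi_s$, together with (6), gives

$$\Phi(s)=E_0(\varphi)-\varepsilon G(\varphi_s)+O(\delta_s^2), \tag{7}$$

uniformly in $s$ and $\varepsilon$.

**Step 2: if $\Phi'(s)=0$, then $v_s$ is a solution.** Since $J_s'(v_s)=0$, only the explicit dependence on $s$ contributes to the derivative:

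$$\Phi'(s)=\langle v_s,\dot\varphi_s\rangle\,\langle v_s,\ddot\varphi_s\rangle. \tag{8}$$

By (5), the second factor is at most $-\|\dot\varphi_0\|^2+r\|\ddot\varphi_0\|<0$. In particular $v_s\neq0$. If $\Phi'(s)=0$, the first factor must vanish, and so $E_\varepsilon'(v_s)=J_s'(v_s)=0$.

Testing with the negative part of $v_s$ shows that $v_s\ge0$. Since $-\Delta v_s+\Lambda v_s=(1+\varepsilon k)v_s^{p-1}\ge0$, the strong maximum principle gives $v_s>0$.

**Step 3: $\Phi'$ has a zero.** Let $p'=p/(p-1)$. By the Hölder and Sobolev inequalities and dominated convergence,

$$|G(\varphi_s)|+\|G'(\varphi_s)\|\le C\Big(\int_{\mathcal C}|k(e^{t+s}\theta)|^{p'}\varphi(t)^p\Big)^{1/p'}\longrightarrow0\qquad(s\to\pm\infty).$$

By (7), $\Phi$ tends to $E_0(\varphi)$ at both ends of $\mathbb R$. Rolle's theorem gives a zero of $\Phi'$. By Step 2 this yields a solution, and by (6) its distance from $Z$ is $O(|\varepsilon|)$. ∎

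## 5. The remaining statements of [FS]

### Symmetry breaking

**Corollary 3** ([FS, Corollary 1.2]). *Let $\lambda=0$ and $b<h_1(a,0)$. Then no radial function minimizes the Caffarelli–Kohn–Nirenberg quotient $Q(v)=\|v\|^2/\|v\|_{L^p}^2$.*

By [CW, Theorem 1.2], minimizers exist for $a<b<a+1$, so for $a<b<h_1(a,0)$ the infimum is attained by a non-radial function. By the same theorem, it is not attained when $b=a<0$.

*Proof.* If $v$ is a radial minimizer, a multiple of $|v|$ solves the radial equation. By §2, $\varphi$ is then a minimizer. The function $h=\varphi^{p/2}\theta_1$ has mean zero on every sphere. Expanding $Q$ and using (4),

$$\frac{d^2}{d\tau^2}Q(\varphi+\tau h)\Big|_{\tau=0}=\frac{2}{\|\varphi\|_{L^p}^2}\int hLh=\frac{2(N-1-\kappa)}{\|\varphi\|_{L^p}^2}\int h^2 .$$

This is negative, because $b<h_1$ means $\kappa>N-1$. So $\varphi$ is not a minimizer. ∎

### The criterion involving $\Delta k(0)$

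Theorem 1.4 of [FS] asserts solvability for small $|\varepsilon|$ when $Z$ is non-degenerate, $k\in C^2$ is bounded together with its first two derivatives, and either $k$ or $-k$ satisfies

$$\limsup_{|x|\to\infty}k(x)\le k(0),\qquad \Delta k(0)>0. \tag{9}$$

Here $\Delta$ is the Euclidean Laplacian. The proof there uses a moment equal to $\int e^{2t}\varphi^p$, which is finite only if $p\sqrt\Lambda>2$. Some restriction of this kind is necessary.

**Proposition 4.**

(i) *Suppose $Z$ is non-degenerate and $p\sqrt\Lambda\ge2$. Let $k\in L^\infty$ be $C^2$ near $0$, and let $k$ or $-k$ satisfy (9). Then $(P_\varepsilon)$ is solvable for all small $|\varepsilon|$.*

(ii) *Let $N=3$, $a=\lambda=0$ and $b=7/10$. Then $Z$ is non-degenerate, but there is $k\in C_c^\infty(\mathbb R^3)$ satisfying (9) such that $(P_\varepsilon)$ has no solution for $0<|\varepsilon|\le1/\|k\|_\infty$.*

*Proof.* (i) Changing the signs of both $k$ and $\varepsilon$ if necessary, assume (9). Put

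$$m(t)=\int_S\big(k(e^t\theta)-k(0)\big)\,d\theta,\qquad \Gamma(s)=\int_{\mathbb R}m(t)\,\varphi(t-s)^p\,dt .$$

By (7), $\Phi(s)=c_\varepsilon-\frac\varepsilon p\Gamma(s)+O(\varepsilon^2)$ with $c_\varepsilon$ independent of $s$. Dominated convergence and Fatou's lemma give $\Gamma(-\infty)=0$ and $\limsup_{s\to\infty}\Gamma(s)\le0$.

By Taylor's formula, there are $c>0$ and $T$ with $m(t)\ge ce^{2t}$ for $t\le T$. Also $\varphi^p$ is comparable to $e^{-\sigma|t|}$, where $\sigma=p\sqrt\Lambda$. So for $s<T$,

$$e^{-2s}\,\Gamma(s)\ge c\int_{-\infty}^{T-s}e^{2t}\varphi(t)^p\,dt-Ce^{(\sigma-2)s}.$$

As $s\to-\infty$, the last term tends to $0$ if $\sigma>2$, and the integral tends to $\infty$ if $\sigma=2$. In both cases $\Gamma(s_2)>0$ for some $s_2$.

Choose $s_1<s_2<s_3$ with $\Gamma(s_1),\Gamma(s_3)<\Gamma(s_2)$. For small $\varepsilon\ne0$, $\Phi$ has a local extremum in $(s_1,s_3)$, and Step 2 of §4 applies. For $\varepsilon=0$, take $\varphi$.

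(ii) Here $p=5/2$, $\Lambda=1/4$ and $\kappa=9/64<2$, so $Z$ is non-degenerate. Write $U_R=\{|x|<R\}$. Take $k=\eta k_1+k_2$ with $\eta>0$, where

- $k_1\in C_c^\infty(U_1)$ equals $|x|^2$ near $0$;
- $k_2\in C_c^\infty(U_2)$ is radial, nonincreasing in $|x|$, and equal to $1$ on $U_1$.

Then (9) holds. Suppose $u$ solves $(P_\varepsilon)$ with $0<|\varepsilon|\le1/\|k\|_\infty$, and let $v$ be the corresponding function on $\mathcal C$. Since $v^{3/2}\in L^2$, we have $v\in H^2$. Testing the equation with $\partial_tv$ gives the Pohozaev identity $\int_{\mathcal C}(\partial_tk)v^p=0$, that is,

$$I:=\int_{\mathbb R^3}(x\cdot\nabla k)\,|x|^{-7/4}u^{5/2}\,dx=0 .$$

On the other hand, $u$ is a nonzero, nonnegative weak supersolution of Laplace's equation in $\mathbb R^3$. The weak Harnack inequality [GT, Theorem 8.18], valid for exponents below $N/(N-2)=3$, gives

$$0<\int_{U_1}u^{5/2}\le C\mu^{5/2},\qquad \mu:=\operatorname*{ess\,inf}_{U_2}u,$$

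with an absolute constant $C$. Now $|x\cdot\nabla k_1|\,|x|^{-7/4}$ is bounded and supported in $U_1$. The function $x\cdot\nabla k_2$ is nonpositive, not identically zero, and supported in $U_2$. Hence

$$I\le(C_1\eta-c_1)\mu^{5/2},$$

where $C_1,c_1>0$ depend only on $k_1$ and $k_2$. Fixing $\eta<c_1/C_1$ gives $I<0$, a contradiction. ∎

The condition $p\sqrt\Lambda>2$ does appear among the hypotheses of Felli and Schneider's later paper [FS2], which also contains the Pohozaev identity used above.
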